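\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Hp}{\mathcal H_+}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathbf G}
\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fc}{\mathfrak c}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ii}{\mathrm i}
\newcommand{\eu}{\mathrm e}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\image}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

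\begin{document}

\title[Symmetric extended solutions and slope]{Symmetric extended solutions and the slope of a harmonic map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{harmonic maps, primitive maps, shift-invariant subspaces, loop groups}
\subjclass[2020]{Primary 58E20; Secondary 53C43, 22E67, 17B70}

\begin{abstract}
Aleman, Pacheco and Wood obtained primitive harmonic maps from those harmonic maps into the unitary group which carry a suitable flag of subbundles. We allow an arbitrary Laurent polynomial loop in place of the flag, and determine when the construction is possible, for the unitary group and for every compact simple Lie group. A symmetry of order $k$ can be produced exactly when the slope of the harmonic map is at most $1/k$, and we find the optimal bound for the degree of the loop. At slope exactly $1/k$ a branched covering of the surface may be needed: this never happens for even $k$, and it does happen for every odd $k\ge3$.
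\end{abstract}

\maketitle

\section{Summary of results}

In \cite[Theorem 4.2]{APW2}, an extended solution $\Psi$ into $\U(n)$, given together with a suitable flag of subbundles, is converted into a \emph{$k$-symmetric} extended solution $\Psi(\la^k)P(\la)$, and so into a \emph{primitive harmonic map}. We show that the existence of a Laurent polynomial $P$ with this effect is decided by a single number, the \emph{slope} $\rho(\Psi)$: the condition is $\rho(\Psi)\le 1/k$. For $\U(n)$ this is Theorem \ref{unitary}, which also gives the exact number of unitons that must be added before the flag exists.

The main result is Theorem \ref{main}. It proves the criterion for \emph{every compact simple Lie group}, and for inner and outer symmetries, with the optimal bound $\deg P\le (k-1)(h-1)$, where $h$ is the Coxeter number. When $\rho(\Psi)=1/k$, the theorem allows a finite branched covering of the surface. For harmonic maps into the group we show that the covering is unnecessary if $k$ is even, whereas for each odd $k\ge3$ it cannot always be avoided (Theorem \ref{counter}).

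\section{Introduction and Preliminaries}

Throughout, $M$ is a connected Riemann surface, compact or not, with universal cover $\tilde M$. The group $G$ is either $\U(n)$ or a compact connected simple Lie group with trivial centre. In the first case we put $\hat G=G$. In the second, $\g$ denotes the complexified Lie algebra, $h$ the Coxeter number and $\hat G=\Aut(G)$, and we regard $G\subseteq\hat G\subseteq\U(n)$ through the adjoint action on $\C^n=\g$. We write $\Omega G$ for the group of smooth loops in $G$ which equal $I$ at $\la=1$, and $\omega_k=\eu^{2\pi\ii/k}$.

By an \emph{extended solution over $M$} we mean a smooth map $\Psi:\tilde M\to\Omega G$ such that
\[
\Psi^{-1}d\Psi=(1-\la^{-1})A_z\,dz+(1-\la)A_{\bar z}\,d\bar z
\]
for a $1$-form $A=A_zdz+A_{\bar z}d\bar z$ defined on $M$. By K.~Uhlenbeck \cite{Uh}, each harmonic map $\psi:M\to G$ has one with $A=\frac12\psi^{-1}d\psi$. Let $\Hp\subseteq L^2(S^1,\C^n)$ be the Hardy space. In the Grassmannian model \cite{Se}, the equation says that $V=\Psi\Hp$ satisfies $\la\pa_zV\subseteq V$ and $\pa_{\bar z}V\subseteq V$.

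Let $\nu\in\hat G$ satisfy $\nu^k=I$. We call an extended solution $\Phi$ \emph{$(k,\nu)$-symmetric} if
\[
\Phi(\omega_k\la)=\nu\,\Phi(\la)\,\varphi_k\qquad\text{for some }\varphi_k:M\to\hat G,
\]
and \emph{$k$-symmetric} if this holds with $\nu=I$. For $k=1$ this is no condition. For $k\ge2$, the form $A$ of $\Phi$ satisfies
\[
\varphi_k^{\,k}=I,\qquad \varphi_kA_z\varphi_k^{-1}=\omega_kA_z,\qquad \varphi_k^{-1}\pa_z\varphi_k=(1-\omega_k^{-1})A_z .
\]
Thus $\varphi_k$ is a primitive harmonic map into a $G$-conjugacy class in $\hat G$, that is, into a Cartan embedded $k$-symmetric space, inner or outer according as $\nu$ is. For $k=2$ it is a harmonic map into a symmetric space. All primitive harmonic maps into these spaces arise in this way; see \cite{BP} and \cite[\S5]{APW2}.

A classical construction \cite[Ch.~21]{Gu} produces harmonic maps into $G$ from primitive maps. A.~Aleman, R.~Pacheco and J.~C.~Wood reversed it for $\U(n)$ as follows \cite[Theorem 4.2]{APW2}. Given an extended solution $\Psi$ and subbundles $\alpha_0\subseteq\dots\subseteq\alpha_{k-2}$ of $M\times\C^n$, the $k$-symmetric family
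\[
W=\Psi(\la^k)(\alpha_0+\la\alpha_1+\dots+\la^{k-2}\alpha_{k-2}+\la^{k-1}\Hp)
\]
is an extended solution precisely when
\begin{equation}\label{flag}
\begin{gathered}
\pa_z\alpha_j\subseteq\alpha_{j+1}\ \ (j<k-2),\qquad (\pa_{\bar z}+A_{\bar z})\alpha_j\subseteq\alpha_j\ \ (j\le k-2),\\
\image A_z\subseteq\alpha_0,\qquad \alpha_{k-2}\subseteq\ker A_z .
\end{gathered}
\end{equation}
Here the flag has to be supplied, it can exist only if $A_z^2=0$, and the description is special to $\U(n)$.

We remove these restrictions. Call a smooth map $P:M\to\Omega G$ \emph{algebraic} if $P=\sum_{|j|\le d}P_j\la^j$ for some $d$, and let $\deg P$ be the least such $d$. We ask for which $\Psi$ there is an algebraic $P$ such that
\begin{equation}\label{form}
\Phi(\la,\cdot)=\Psi(\la^k,\cdot)\,P(\la,\cdot)
\end{equation}
is a symmetric extended solution.

Put $T_j=\Psi^{-1}\pa_z^j\Psi$, and let $a_j=a_j(\Psi)$ be the highest power of $\la^{-1}$ occurring in $T_0,\dots,T_j$. Boundedness of $(a_j)$ is the criterion of \cite{APW1} for finite uniton number. The Leibniz rule gives $a_{i+j}\le a_i+a_j$, so we may define the \emph{slope}
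\[
\rho(\Psi)=\lim_{j\to\infty}a_j/j=\inf_{j\ge1}a_j/j\in[0,1].
\]
It depends only on $A$. Since $A$ is real analytic, the $a_j$ are unchanged on pulling back by a non-constant holomorphic map. The coefficient of $\la^{-j}$ in $T_j$ is $(-A_z)^j$, so $\rho(\Psi)<1$ if and only if $A_z$ is everywhere nilpotent. If \eqref{form} is an extended solution, the Leibniz rule also gives
\begin{equation}\label{necessary}
|a_j(\Phi)-k\,a_j(\Psi)|\le2\deg P,\qquad\text{whence}\qquad k\rho(\Psi)=\rho(\Phi)\le1 .
\end{equation}
The subject of this paper is the converse.

The slope is an analogue of Katz's invariant of an irregular singularity \cite{Ka}, with the difference that the pole is in $\la$ and the derivative is in $z$. Several of our tools come from that theory. In \S\ref{sec:unitary} we adapt Katz's cyclic vector argument and the saturated lattices of G\'erard and Levelt \cite{GL}. The first step in the proof of Theorem \ref{main} is an equivariant form of the shearing algorithm of Babbitt and Varadarajan \cite{BV}; see also \cite{BS}. Related reductions have been used for singularly perturbed systems \cite{BMA}, and by Schulz \cite{Sc} for families of flat connections with nilpotent Higgs field. Shearing introduces fractional powers of $\la$, so by itself it yields neither a symmetry of the prescribed order nor a loop $P$. That difficulty is resolved in \S\ref{sec:aut}. Our degree bounds are counterparts of the bounds $n-1$ of Uhlenbeck \cite{Uh} and $h-1$ of Burstall and Guest \cite{BG} for the uniton number.

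\section{Shift-invariant subspaces and lattices}\label{sec:lattices}

Let $K$ be the field of meromorphic functions on $M$. Fix a non-constant $z\in K$ and put $\pa=d/dz$. Every holomorphic vector bundle on $M$ has a meromorphic frame, and by filling out zeros its holomorphic subbundles correspond to the $K$-subspaces of its space of meromorphic sections. Every finite extension of $K$ is the function field of a finite branched covering of $M$ \cite[\S8]{Fo}.

Let $\Psi$ be $(l,\nu)$-symmetric, say $\Psi(\omega_l\la)=\nu\Psi(\la)\psi_l$, where $l=1$ is allowed. Fix $k\ge1$ and put $N=kl$. The operators
\begin{gather*}
\nabla=\pa_z+(1-\la^{-k})A_z,\qquad \bar\nabla=\pa_{\bar z}+(1-\la^k)A_{\bar z},\\
(\sigma f)(\la)=\psi_l\,f(\omega_N\la)
\end{gather*}
are the conjugates by $\Psi(\la^k)$ of $\pa_z$, $\pa_{\bar z}$ and $f\mapsto\nu^{-1}f(\omega_N\la)$. Hence they commute, and $\sigma^N=I$.

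The operator $\bar\nabla$ makes each $M\times(\la^a\Hp/\la^b\Hp)$ a holomorphic bundle of finite rank. Let $\LL_0$ be the inverse limit, as $b\to\infty$, of the spaces of meromorphic sections of $M\times(\Hp/\la^b\Hp)$. It is a free $K[[\la]]$-module of rank $n$, and $\nabla$ and $\sigma$ act on $\EE=\LL_0[\la^{-1}]$. A \emph{lattice} is a $K[[\la]]$-submodule $\LL$ of $\EE$ such that, for some $d$,
\begin{equation}\label{between}
\la^d\LL_0\subseteq\LL\subseteq\la^{-d}\LL_0 .
\end{equation}
If $G$ is simple then $\EE$ is a Lie algebra, $\nabla$ is a derivation of its bracket and $\sigma$ preserves the bracket.

\begin{proposition}\label{dictionary}
Lattices $\LL$ correspond bijectively to algebraic maps $P:M\to\Omega\U(n)$ such that $P\Hp$ is closed under $\bar\nabla$. Moreover:
\begin{enumerate}
\item[(i)] $\deg P\le d$ if and only if \eqref{between} holds;
\item[(ii)] \eqref{form} is an extended solution if and only if $\la\nabla\LL\subseteq\LL$, and it is then $(N,\nu)$-symmetric if and only if $\sigma\LL=\LL$;
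\item[(iii)] if $G$ is simple and $\LL=p\LL_0$ for a $K((\la))$-linear automorphism $p$ of the Lie algebra $\EE$, then $P$ takes values in $\Omega G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lattices satisfying \eqref{between} correspond to shift-invariant holomorphic subbundles of $M\times(\la^{-d}\Hp/\la^d\Hp)$. The preimage in $\la^{-d}\Hp$ of such a subbundle is $P\Hp$ for a unique smooth $P:M\to\Omega\U(n)$, and $\deg P\le d$ is equivalent to $\la^d\Hp\subseteq P\Hp\subseteq\la^{-d}\Hp$; see \cite[\S3.1]{APW1}. This gives the bijection and (i).

The remaining conditions can be tested in a quotient of finite rank, and by continuity they hold on $M$ once they hold off a discrete set. So (ii) follows from the Grassmannian model, on noting that $\sigma(P\Hp)=P\Hp$ means that $P(\la)^{-1}\psi_lP(\omega_N\la)$ is independent of $\la$. In (iii), $\LL$ is a subalgebra and is self-dual for the Killing form. Hence each fibre $U=P\Hp$ satisfies $\overline U^{\perp}=\la U$, and its smooth elements form a Lie algebra. These conditions characterize the subspaces $\gamma\Hp$ with $\gamma\in\Omega G$ \cite[\S8.6]{PS}.
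\end{proof}

Let $\LL_{(j)}$ be the lattice generated by the $\nabla^i\LL_0$ with $i\le j$. Since $\nabla^i=\sum_m\binom im T_m(\la^k)\pa_z^{i-m}$, the least $a$ with $\la^a\LL_{(j)}\subseteq\LL_0$ is $ka_j$. Put $\F=\bigcup_qK((\la^{1/q}))$. For a scalar, vector or matrix over $\F$, let $v(\cdot)$ be the least exponent of $\la$ which occurs in it.

\begin{lemma}\label{slope}
Suppose that, in some basis of $\EE\otimes\F$, we have $\nabla=\pa+\la^{-r}X+\eta$, where $r>0$, $X$ is a matrix over $K$ and $v(\eta)>-r$. Then $k\rho(\Psi)\le r$, with equality if $X$ is not nilpotent.
\end{lemma}

\begin{proof}
On the basis vectors, $\nabla^j$ equals $\la^{-rj}X^j$ plus terms of higher order. A change of basis alters the pole orders of the $\nabla^j$ by a bounded amount.
\end{proof}

\section{$k$-symmetric extended solutions into $\U(n)$}\label{sec:unitary}

In this section $G=\U(n)$, $l=1$ and $k\ge2$. We first determine when the flag of \cite{APW2} exists.

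\begin{proposition}\label{exact}
The following are equivalent:
\begin{enumerate}
\item[(i)] there are subbundles $\alpha_0\subseteq\dots\subseteq\alpha_{k-2}$ satisfying \eqref{flag};
\item[(ii)] $A_z\,\pa_z^jA_z=0$ for $0\le j\le k-2$;
\item[(iii)] $a_k\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $T_j=(1-\la^{-1})\pa_z^{j-1}A_z$, as is the case for $j=1$, then
\[
T_{j+1}=(1-\la^{-1})\pa_z^jA_z+(1-\la^{-1})^2A_z\pa_z^{j-1}A_z .
\]
So (ii) and (iii) are equivalent by induction. From (i) we get $\image\pa_z^jA_z\subseteq\alpha_j\subseteq\ker A_z$, which gives (ii). Conversely, assume (ii) and use the lattices of $\Psi(\la)$ itself. For $j\le k-2$, the subspace $\la\LL_{(j+1)}/\la\LL_0$ of $\LL_0/\la\LL_0$ defines a subbundle $\alpha_j$ closed under $\pa_{\bar z}+A_{\bar z}$. By the formula for the $T_i$, it equals $\sum_{i\le j}\image\pa_z^iA_z$ off a discrete set, and \eqref{flag} follows.
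\end{proof}

To \emph{add a uniton} is to replace $\Psi$ by an extended solution $\Psi(\pi_\alpha+\la\pi_\alpha^\perp)$, where $\pi_\alpha$ is the orthogonal projection onto a subbundle $\alpha$ of $M\times\C^n$.

\begin{theorem}\label{unitary}
For an extended solution $\Psi$ over $M$ into $\U(n)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\rho(\Psi)\le1/k$;
\item[(ii)] \eqref{form} is a $k$-symmetric extended solution for some algebraic $P:M\to\Omega\U(n)$;
\item[(iii)] after finitely many unitons are added to $\Psi$, there is a flag satisfying \eqref{flag}.
\end{enumerate}
When these hold, the least number of unitons in \textup{(iii)} is
\[
\max_{0\le j\le n-1}\bigl(a_j-\lceil j/k\rceil\bigr).
\]
This is at most $n-1-\lceil(n-1)/k\rceil$, with equality if $A_z^{n-1}\not\equiv0$.
\end{theorem}

\begin{proof}
By \eqref{necessary}, (ii) implies (i). Assume (i) and put $D=\la\nabla$. For $0\ne f\in\LL_0$, take the shortest relation $D^sf=\sum_{i<s}c_iD^if$ over $K((\la))$, so that $s\le n$. Suppose that some $c_i$ has a pole, and let $\mu=\max_i(-v(c_i))/(s-i)>0$. Adjoin a root of $\la$ so that $\la^\mu$ is defined. Then $\la^\mu D$ preserves the module spanned over the power series by the $(\la^\mu D)^if$, $i<s$. On the reduction of this module modulo positive powers of $\la$, it acts $K$-linearly by a companion matrix which is not nilpotent. Hence $D^jf$ has a pole of order $\mu j+O(1)$, and $k\rho(\Psi)\ge1+\mu$, a contradiction.

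So all the $c_i$ lie in $K[[\la]]$, and the lattice $\sum_{j<n}\la^j\LL_{(j)}$ is $D$-invariant. It is also $\sigma$-invariant, and Proposition \ref{dictionary} gives (ii). As this lattice contains every $\la^j\LL_{(j)}$, we also have
\begin{equation}\label{sup}
\sup_{j\ge0}(ka_j-j)=\max_{j<n}(ka_j-j).
\end{equation}

Now use the lattices of $\Psi(\la)$ itself. The extended solutions obtained by adding $r$ unitons correspond to the $\la\nabla$-invariant lattices with $\la^r\LL_0\subseteq\LL\subseteq\LL_0$; given such an $\LL$, the intermediate steps are $\LL+\la^i\LL_0$. By Proposition \ref{exact}, the new solution has a flag if and only if $\la\nabla^i\LL\subseteq\LL$ for all $i\le k$. In that case $\la^{\lceil j/k\rceil}\nabla^j\LL\subseteq\LL$, so $a_j\le r+\lceil j/k\rceil$ for all $j$. Conversely, if these inequalities hold, then
\[
\LL=\la^r\sum_{j\ge0}\la^{\lceil j/k\rceil}\LL_{(j)}
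\]
has the required properties. Thus (iii) holds exactly when $\sup_j(a_j-\lceil j/k\rceil)$ is finite, and this supremum is the least $r$. Its finiteness implies (i). Conversely, under (i) it is attained at some $j<n$, by \eqref{sup} and the identity $a_j-\lceil j/k\rceil=\lfloor(ka_j-j)/k\rfloor$. Finally $a_j\le j$, with equality if $A_z^j\not\equiv0$.
\end{proof}

\section{Automorphisms of finite order}\label{sec:aut}

From now on $G$ is simple. A sum of lattices need not be a Lie algebra, so the method of \S\ref{sec:unitary} is not available. This section contains the algebra which replaces it.

Let $\GG$ be the complexification of $G$, viewed as a split adjoint group over $K$. A superscript $\tau$ on a group denotes the identity component of the fixed subgroup of $\tau$. Maximal $K$-split tori of a connected reductive group are conjugate over $K$ \cite[\S20]{Bo}. The field $K$ has cohomological dimension at most $1$, by Tsen's theorem if $M$ is compact and by a theorem of M.~Artin (see \cite{Gur}) otherwise. So every connected reductive $K$-group has a Borel subgroup over $K$ \cite{St1}. In particular, one which contains no non-trivial split torus is a torus, and quadratic forms over $K$ in three or more variables are isotropic.

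We identify cocharacters with their derivatives. A \emph{rational cocharacter} is an element $H=\mu/q$, where $\mu$ is a cocharacter defined over $K$ and $q\ge1$ is an integer. We put $\exp(2\pi\ii H)=\mu(\omega_q)$ and $\la^H=\mu(\la^{1/q})$, and write $\|H\|$ for the largest eigenvalue of $\ad H$. Lengths $|H|$ refer to the invariant form $(\ ,\ )$ for which long roots have squared length $2$.

A non-zero nilpotent element $e$ of a reductive subalgebra lies in an $\mathfrak{sl}_2$-triple $(e,H_e,f)$ of that subalgebra over $K$, and $H_e$ is a cocharacter. If the subalgebra is graded by an abelian group and $e$ is homogeneous, we can and do take $H_e$ of degree zero and $f$ homogeneous. The number $\|H_e\|$ is the largest $j$ with $(\ad e)^j\ne0$. It equals $2(h-1)$ if $e$ is regular and is smaller otherwise. Its maximum over the non-regular nilpotent elements is attained on the subregular orbit; write this maximum as $2(h-1-\delta)$, so that $\delta\ge\frac12$. See \cite{CM} for these facts.

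For a symmetry of the Dynkin diagram, possibly trivial, let $b_i$ be the sums of the fundamental coweights over its orbits. Let $B$ be the largest value of $\sum|b_i|^2$ over all symmetries. The subregular weighted Dynkin diagrams and the inverse Cartan matrices give:
\[
\begin{array}{c|cccccc}
 &D_4&G_2&F_4&E_6&E_7&E_8\\ \hline
h&6&6&12&12&18&30\\
2(h-1-\delta)&6&4&14&16&26&46\\
\delta&2&3&4&3&4&6\\
B&8&8&24&24&73/2&96
\end{array}
\]
Put $\kappa=\sqrt{B/2}$ for these types and $\kappa=1$ for all others. In every case
\begin{equation}\label{kappa}
1\le\kappa<\delta+1 .
\end{equation}

For the rest of this section, $N\ge2$, $\omega=\omega_N$, and $\tau$ is an automorphism of $\g(K)$ of finite order with $\tau^N\in\GG$. Further, $X\in\g(K)$ is semisimple, possibly zero, and
\[
\tau X=\omega X .
\]
The centralizer $L$ of $X$ in $\GG$ is connected, reductive and $\tau$-invariant. Let $\fl$ be its Lie algebra, and let $S$ be a maximal $K$-split torus of $L^\tau$, with cocharacter lattice $X_*(S)$.

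\begin{proposition}\label{round}
Suppose that $\tau^N\in S$, and let $H$ be a shortest rational cocharacter of $S$ with $\exp(2\pi\ii H)=\tau^N$.
\begin{enumerate}
\item[(i)] The eigenvalues of $\ad H$ on $\fl$ lie in $[-1,1]$.
\item[(ii)] If $X=0$, or if $\GG^\tau$ is split, then $\|H\|\le\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
The element $H$ is a shortest vector of the coset $H+X_*(S)$.

(i) Let $\beta\ne0$ be a weight of $S$ on $\fl$, and let $e$ be an eigenvector of $\tau$ in its weight space. Then $e$ is nilpotent, and we can take $H_e\in\fl$ fixed by $\tau$ and $S$. By maximality of $S$, we have $H_e\in X_*(S)$. Now $(H,H_e)=\beta(H)(e,f)$ and $|H_e|^2=2(e,f)$, so $|H\pm H_e|\ge|H|$ gives $|\beta(H)|\le1$.

(ii) For $X=0$ this follows from (i). Otherwise, $S$ lies in a split maximal torus $S_1$ of $\GG^\tau$, whose centralizer in $\GG$ is a maximal torus. Perturbing a generic real cocharacter of $S$ within $S_1$, we obtain a $\tau$-invariant system of simple roots for which the centralizer $R$ of $S$ in $\GG$ is a standard Levi subgroup. The torus $Z(R)^\tau$ contains $S$, is split because it lies in $S_1$, and fixes $X$ because $X$ lies in the Lie algebra of $R$. So it equals $S$. As $\GG$ is adjoint, $X_*(S)$ therefore has a basis consisting of some of the orbit sums $b_i$.

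Successive rounding along the Gram--Schmidt vectors of this basis gives $|H|^2\le\frac14\sum|b_i|^2\le B/4$. Hence $\|H\|\le\sqrt2\,|H|\le\sqrt{B/2}$, which settles the types in the table.

For the other types use the standard coordinates $x_i$, with sum zero in type $A$. The span of $X_*(S)$ is cut out by equations of the forms $x_i=\pm x_j$ and $x_i=0$. Let $y$ have coordinates $\operatorname{sign}x_i(H)$ where $|x_i(H)|>\frac12$, and $0$ elsewhere. It satisfies the same equations, so it lies in $X_*(S)$, after orthogonal projection to the sum-zero hyperplane in type $A$. If $y\ne0$, subtracting this element shortens $H$. Thus all $|x_i(H)|\le\frac12$, and $\|H\|\le1$.
\end{proof}

The hypothesis $\tau^N\in S$ can always be achieved by a finite extension of $K$, by the next result. Its use of Kostant's slice is familiar in the theory of graded Lie algebras; compare \cite{Pa}.

\begin{proposition}\label{closed}
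If $L^\tau$ is split, then $\tau^N\in S$.
\end{proposition}

\begin{proof}
Here $S$ is a maximal torus of $L^\tau$, so we may work over the algebraic closure of $K$. Let $\theta$ be the diagram automorphism in the coset $\GG\tau$. Then $\theta^N=I$, and $\theta$ fixes a triple $(e,H_e,f)$ with $e$ regular. Put $\tau_0=\theta\exp(\pi\ii H_e/N)$. Since $H_e/2$ is a cocharacter of $\GG$, we have $\tau_0^N=I$. Also, $\omega^{-1}\tau_0$ preserves $e+\g^f$, where $\g^f=\ker\ad f$.

By \cite{Ko2}, the adjoint quotient map $\chi:\g\to\g/\!/\GG$ is bijective on $e+\g^f$. Choose $Y\in e+\g^f$ with $\chi(Y)=\chi(X)$. Then
\[
\chi(\omega^{-1}\tau_0Y)=\chi(\omega^{-1}\tau X)=\chi(X),
\]
so $\tau_0Y=\omega Y$. The same equation holds for the semisimple part of $Y$, which is conjugate to $X$. Hence some $\GG$-conjugate $\tau_1$ of $\tau_0$ has $\tau_1X=\omega X$. Thus $\tau_1\in L\tau$ and $\tau_1^N=I$.

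An automorphism of finite order of $L$ preserves a Borel subgroup and a maximal torus in it \cite[\S\S7--8]{St2}; for $\tau$ we can take the torus to be the centralizer $T$ of $S$ in $L$. After conjugating $\tau_1$ by $L$ we may assume that the two pairs agree, so that $\tau_1=t\tau$ with $t\in T$. As $T=S\cdot\{x\tau x^{-1}\tau^{-1}:x\in T\}$, a further conjugation by $T$ gives $t\in S$. Then $\tau^N=t^{-N}\in S$.
\end{proof}

\begin{proposition}\label{even}
Suppose that $\tau$ lies in a split maximal torus of $\GG$, and that $N$ is even or $\GG$ has type $A$. Then $\tau^N\in S$.
\end{proposition}

\begin{proof}
Choose a split maximal torus $T$ of $\GG^\tau$ containing $S$; then $\tau\in T$. Let $R$ be the centralizer of $S$ in $\GG$. Its centre is connected, since $\GG$ is adjoint, and it is a split torus fixing $\tau$ and $X$. So it equals $S$, and we must show that $\tau^N$ acts trivially on each simple factor of $R$. Passing to such a factor, and using the maximality of $S$, we are reduced to proving that $\tau^N=I$ under the assumption
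\begin{equation}\label{aniso}
\text{no rational cocharacter $H\ne0$ has $\tau H=H$ and $[H,X]=0$.}
\end{equation}

Let $\fc$ be the fixed algebra of $u=\tau^N$. It contains $X$ and its centre is spanned by cocharacters of $T$, so it is semisimple. Each of its simple factors, with the corresponding component of $X$, again satisfies \eqref{aniso}. Let $s_0$ be the coweight on which all simple roots of $\fc$ equal $1$. We call $\tau$ \emph{principal} if it acts on $\fc$ as a conjugate of $\exp(2\pi\ii s_0/N)$.

\smallskip\noindent\emph{Type $A_{m-1}$.}
A semisimple subalgebra of maximal rank is the whole algebra, so $u=I$. We record some more information. The matrix $X$ is non-zero by \eqref{aniso}. It is invertible, for otherwise $K^m=\ker X\oplus\image X$ would give a cocharacter contradicting \eqref{aniso}. So $X$ permutes cyclically the $N$ eigenspaces of a lift of $\tau$ to $\mathrm{GL}_m$. Thus $N$ divides $m$, and $\tau$ is principal.

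\smallskip\noindent\emph{Types $B$, $C$, $D$.}
Let $\langle\ ,\ \rangle$ be the defining form on $K^m$, and put $\epsilon=1$ if it is symmetric and $\epsilon=-1$ if it is skew. Lift $\tau$ to $t$ in the special orthogonal or symplectic group. Every subspace invariant under $t$ and $X$ has an invariant complement: average an $X$-equivariant projection over the powers of $t$. So a non-zero invariant isotropic subspace would be dual to another one, and the pair would give a cocharacter contradicting \eqref{aniso}.

Consequently, if $tw=\zeta w$ with $w\ne0$, then $\langle w,X^jw\rangle\ne0$ for some $j\ge0$. This forces $(-1)^j=\epsilon$ and $\zeta^2\omega^j=1$. Raising the last equation to the power $N/2$ gives $\zeta^N=\epsilon$. Hence $t^N=\epsilon I$, and $u=I$.

Again we record more in the orthogonal case. All $N$th roots of unity have the same multiplicity $r$ as eigenvalues of $t$ on $\image X$. On $\ker X$ we must have $j=0$ above, so only the eigenvalues $1$ and $-1$ occur. Their eigenspaces are anisotropic, and so have dimensions $a,b\le2$. Thus
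\begin{equation}\label{count}
m=rN+a+b,\qquad 0\le a,b\le2,\qquad r+b\ \text{is even},
\end{equation}
the last because $\det t=1$. Moreover $t=\exp(2\pi\ii s/N)$ for an integer vector $s$ whose coordinates have absolute values with sum
\[
\Sigma=r\sum_{j=1}^{N/2-1}j+\frac{r+b}2\cdot\frac N2=\frac{N(rN+2b)}8 .
\]

\smallskip\noindent\emph{Exceptional types.}
Suppose that $u\ne I$. By \cite{BdS}, we may take the simple roots of $\fc$ to be those of the extended Dynkin diagram with one root $\beta$ removed, where $\beta$ has coefficient $c\ge2$ in the highest root and $\beta(u)=\omega_c$. The subgroup $Z$ of $T$ acting trivially on $\fc$ is cyclic of order $c$, generated by $u$. By the result for type $A$, the algebra $\fc$ has no factor $A_{2j}$. This leaves the following possibilities, in all of which $c$ is $2$ or $4$:
\begin{gather*}
G_2:\ A_1A_1;\qquad F_4:\ A_1C_3,\ A_1A_3,\ B_4;\qquad E_6:\ A_1A_5;\\
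E_7:\ A_1D_6,\ A_1A_3A_3,\ A_7;\qquad E_8:\ A_1E_7,\ A_1A_7,\ A_3D_5,\ D_8 .
\end{gather*}

We claim that $\tau=\exp(2\pi\ii s/N)\,y$, where $y\in Z$ and $s$ is congruent to $s_0$ modulo the coroot lattice of $\fc$. This is clear if $\tau$ is principal.

Let $N=2$. By \eqref{aniso}, $L^\tau$ is a torus. So the centralizer in $\fc^\tau$ of a Cartan subspace through $X$ is abelian; that is, the inner involution $\tau$ of $\fc$ corresponds to a quasi-split real form. There is only one class of such inner involutions, the principal one, and the claim holds.

Let $N>2$. Then $\fc$ has no factor $A_1$, and $\tau$ is principal on the factors of type $A$. It remains to treat the factor $\mathfrak{so}(m)$ of $B_4$, $D_8$ and $A_3D_5$, where $N=4$ in the last case. Its coroot lattice consists of the integer vectors with even sum, and its component of $s_0$ has sum $10$, $28$ and $10$, respectively. The solutions of \eqref{count} are
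\[
\begin{array}{c|l|l}
m&(N,r,b)&\Sigma\\ \hline
9&(4,2,0),\ (6,1,1),\ (8,1,1)&4,\ 6,\ 10\\
16&(4,4,0),\ (6,2,2),\ (8,2,0),\ (14,1,1)&8,\ 12,\ 16,\ 28\\
10&(4,2,0),\ (4,2,2)&4,\ 6
\end{array}
\]
Since $\Sigma$ is always even, the claim follows.

The linear relation between the roots of the extended diagram gives $\beta(s_0)=1-h/c$, so $\exp(2\pi\ii s_0)=u^{-h}$. By the claim, $u=\tau^N=u^{-h}y^N$. As $h$ and $N$ are even, $u$ is a square in $Z$. This is impossible for a generator of a cyclic group of even order.
\end{proof}

\section{Primitive harmonic maps for compact simple Lie groups}

We can now prove the main result. The case $l=1$ covers all harmonic maps into $G$. For $l\ge2$ the starting point is a primitive harmonic map, for instance a harmonic map into a symmetric space, and outer symmetries are included.

\begin{theorem}\label{main}
Let $G$ be a compact simple Lie group with trivial centre and Coxeter number $h$. Let $\Psi$ be an $(l,\nu)$-symmetric extended solution over $M$ into $G$, where $l\ge1$, and let $k\ge2$.
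\begin{enumerate}
\item[(i)] We have $\rho(\Psi)\le1/k$ if and only if there are a finite branched covering $M'\to M$ and an algebraic $P:M'\to\Omega G$ such that $\Psi(\la^k)P(\la)$ is a $(kl,\nu)$-symmetric extended solution over $M'$.
\item[(ii)] We can take $M'=M$ if $\rho(\Psi)<1/k$. We can also do so if $l=1$ and either $k$ is even or $G$ has type $A$.
\item[(iii)] In both \textup{(i)} and \textup{(ii)}, $P$ can be chosen with
\[
\deg P\le(k-1)(h-1).
\]
If $A_z$ is regular nilpotent at some point, no choice of $M'$ and $P$ gives a smaller degree.
\end{enumerate}
\end{theorem}

We begin by choosing a frame for $\EE$. The bundle $(M\times\g,\ \pa_{\bar z}+A_{\bar z})$ is the adjoint bundle of a holomorphic principal $\GG$-bundle. This has a meromorphic section, by \cite{Gr} if $M$ is non-compact, and by algebraicity and \cite{St1} if $M$ is compact. Hence $\LL_0/\la\LL_0\cong\g(K)$. A $\sigma$-equivariant Lie algebra section $\g(K)\to\LL_0/\la^b\LL_0$ lifts to $\LL_0/\la^{b+1}\LL_0$ by Whitehead's lemma. The lifts form an affine space, so averaging gives an equivariant one. In the limit we obtain
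\[
\LL_0=\g(K[[\la]]),\qquad \sigma=\tau_*\gamma,\qquad \tau_*^N=I .
\]
Here $N=kl$, $\tau_*$ is an automorphism of $\g(K)$, equal to $I$ if $l=1$, and $\gamma$ is the automorphism $\la^a\mapsto\eu^{2\pi\ii a/N}\la^a$ of $\F$. The linear derivation $\nabla-\pa$ is inner.

By a \emph{twisted pair} $(\nabla,\tau)$ we mean an automorphism $\tau$ of $\g(K)$ of finite order together with an operator $\nabla=\pa+\ad\xi$, $\xi\in\g(\F)$, which commutes with $\tau\gamma$. Its \emph{depth} is $\max(0,-v(\xi))$. We modify twisted pairs by two moves, each of which replaces $\nabla$ and $\tau\gamma$ by $p^{-1}\nabla p$ and $p^{-1}\tau\gamma p$ for some $p\in\GG(\F)$:
\begin{enumerate}
\item[(a)] $p$ commutes with $\tau\gamma$ and $v(p-I)>0$. Then $\tau$ is unchanged and $v(p^{\pm1})=0$.
\item[(b)] The \emph{shear by $H$}: $p=\la^{-H}$, where $H$ is a rational cocharacter of $\GG^\tau$. Then $\tau$ becomes $\tau\exp(-2\pi\ii H/N)$, and $v(p^{\pm1})=-\|H\|$. We call $\|H\|$ the \emph{cost} of the move.
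\end{enumerate}

Given $H$ as in (b), let $\pi_i$ be the projections onto the joint eigenspaces of $\tau$ and $\ad H$, and put $\pa_H=\sum\pi_i\pa\pi_i$. These eigenspaces grade $\g(K)$ and the eigenvalues are constant. So $\pa_H$ is a derivation of the bracket which commutes with $\tau$ and $\ad H$, and $\pa_H-\pa\in\ad\g(K)$. Before shearing by a multiple of $H$ we always rewrite $\nabla$ as $\pa_H+\ad\xi$, which changes only the constant term of $\xi=\sum\la^a\xi_a$. Then
\begin{equation}\label{twist}
\tau\xi_a=\eu^{-2\pi\ii a/N}\xi_a ,
\end{equation}
and the shear by $H$ simply replaces $\xi$ by $\la^H\xi$.

\begin{lemma}\label{normal}
Write $\nabla=\pa_H+\ad\xi$ as above, and suppose that $\xi=\la^{-r}X+\sum_{a>-r}\la^a\xi_a$ with $r>0$. Let $\mathfrak q$ be a $\tau$-invariant subspace with $\mathfrak q+[X,\g(K)]=\g(K)$. After a move \textup{(a)}, $\xi$ has the same form with all $\xi_a\in\mathfrak q$ for $a>-r$.
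\end{lemma}

\begin{proof}
Let $a>-r$ be least with $\xi_a\notin\mathfrak q$, and choose $Y$ with $\xi_a+[X,Y]\in\mathfrak q$. By \eqref{twist} we may project $Y$ to an eigenspace of $\tau$ so that $\tau\gamma$ fixes $\la^{a+r}Y$. Since $r>0$, the move $p=\exp(\la^{a+r}\ad Y)$ adds to $\xi$ the term $\la^a[X,Y]$ and terms of higher order. Repeat this. The exponents have a common denominator, so the product of the moves converges $\la$-adically.
\end{proof}

\begin{lemma}\label{invariant}
For every pair obtained from $(\nabla,\tau_*)$ by these moves, $\tau^N$ lies in each maximal split torus of $\GG^\tau$. If $l=1$, then $\tau$ lies in a split maximal torus of $\GG$.
\end{lemma}

\begin{proof}
Both assertions hold initially. For a shear by $H$, take a maximal split torus $S$ of $\GG^\tau$ containing the image of $H$. The new automorphism $\tau'$ agrees with $\tau$ on the centralizer of $S$, so $S$ is a maximal split torus of $\GG^{\tau'}$ as well. It contains $\tau'^N=\tau^N\exp(-2\pi\ii H)$. So do all its conjugates, because $\GG^{\tau'}$ commutes with $\tau'^N$. If $l=1$ then, inductively, $S$ is a maximal torus of $\GG$ containing $\tau$, and hence $\tau'$.
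\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The `if' part of (i) is \eqref{necessary}. If $A_z$ is regular nilpotent somewhere, then $a_j(\Psi)=j$ for $j=2h-2$. As $a_j(\Phi)\le j$, \eqref{necessary} gives $\deg P\ge(k-1)(h-1)$.

Now assume $k\rho(\Psi)\le1$. If $A_z\equiv0$ take $P=I$. Otherwise the pair $(\nabla,\tau_*)$ has depth $k$. We shall reach a pair with
\begin{equation}\label{goal}
\tau^N=I,\qquad \text{depth}<2,\qquad \text{total cost}<(k-1)(h-1)+1 .
\end{equation}

\smallskip\noindent\emph{Step 1: reduction to depth one.}
Suppose that the depth is $r>1$. By Lemma \ref{slope}, the leading coefficient $e=\xi_{-r}$ is nilpotent. It is an eigenvector of $\tau$, so there is a triple $(e,H_e,f)$ with $\tau H_e=H_e$ and $f$ an eigenvector. By Lemma \ref{normal} with $\mathfrak q=\g^f$, we may assume that
\[
\xi=\la^{-r}e+\sum_{a>-r,\ j\ge0}\la^aY_{a,j},\qquad Y_{a,j}\in\g^f,\quad [H_e,Y_{a,j}]=-jY_{a,j}.
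\]
The shear by $sH_e/2$ turns this into $\la^{s-r}e+\sum\la^{a-sj/2}Y_{a,j}$. Let $s$ be the least of $r-1$ and the numbers $(a+r)/(1+j/2)$ with $Y_{a,j}\ne0$; it is a positive rational number. The new depth is $r-s$, and the new leading coefficient is $e+Y$ with $Y\in\g^f$.

If $r-s>1$, then $Y\ne0$ and $e+Y$ is again nilpotent. The slice $e+\g^f$ meets the orbit of $e$ only in $e$, and every nilpotent orbit which meets it has $e$ in its closure \cite[\S7.4]{Sl}. So the orbit of $e+Y$ has larger dimension than that of $e$. Therefore we reach depth $1$ after finitely many repetitions, and the numbers $s$ have sum $k-1$.

Suppose that one of the elements $e$ used is regular. Then it is the last one, and the final $\tau$ satisfies $\tau e=\omega_Ne$. Thus $\tau^N$ is a semisimple element of $\GG$ fixing $e$. The centralizer of $e$ in the adjoint group is unipotent, so $\tau^N=I$. The total cost is at most $(k-1)(h-1)$, and \eqref{goal} holds.

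Otherwise the cost so far is at most $(k-1)(h-1-\delta)$, and we go on to Step 2.

\smallskip\noindent\emph{Step 2: correction of the order of $\tau$.}
Let $\xi_{-1}=X+e'$ be the Jordan decomposition, with $X$ semisimple, and use the notation of \S\ref{sec:aut}. Both parts lie in the $\omega_N$-eigenspace of $\tau$. If $e'\ne0$, take $H_{e'}\in\fl$ fixed by $\tau$, and shear by a small positive rational multiple of it. By \eqref{kappa} we can do this at a cost less than $\delta+1-\kappa$, and obtain
\[
\xi=\la^{-1}X+\eta,\qquad v(\eta)>-1 .
\]
We check the hypotheses of both parts of Proposition \ref{round}.
\begin{itemize}
\item If $k\rho(\Psi)<1$, then $X=0$ by Lemma \ref{slope}, and $\tau^N\in S$ by Lemma \ref{invariant}.
\item If $l=1$, and $k$ is even or $G$ has type $A$, then $\GG^\tau$ is split and $\tau^N\in S$, by Lemma \ref{invariant} and Proposition \ref{even}.
\item In the remaining cases, replace $K$ by a finite extension which splits $\GG^\tau$ and $L^\tau$, and replace $M$ by the corresponding covering $M'$. Then $\tau^N\in S$ by Proposition \ref{closed}.
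\end{itemize}
Let $H$ be given by Proposition \ref{round}. By Lemma \ref{normal} with $\mathfrak q=\fl$, we may assume that $\eta$ has coefficients in $\fl$. Now shear by $H$. The new automorphism satisfies $\tau^N=I$. The term $\la^{-1}X$ is unchanged, and $v(\la^H\eta)>-2$ by Proposition \ref{round}(i). This shear costs at most $\kappa$, so the total cost is less than
\[
(k-1)(h-1-\delta)+\delta+1\le(k-1)(h-1)+1 .
\]
Thus \eqref{goal} holds.

\smallskip\noindent\emph{Step 3: construction of $P$.}
Let $p\in\GG(\F)$ be the product of all the moves, so that $p^{-1}\tau_*\gamma p=\tau\gamma$. Taking $N$th powers shows that $p$ commutes with $\gamma^N$. The fixed field of $\gamma^N$ is $K((\la))$, so $p\in\GG(K((\la)))$. Consequently the final depth and $v(p^{\pm1})$ are integers. By \eqref{goal}, the depth is at most $1$ and $v(p^{\pm1})\ge-(k-1)(h-1)$.

The lattice $\LL=p\LL_0$ is therefore invariant under $\sigma$ and the original operator $\la\nabla$, and it satisfies \eqref{between} with $d=(k-1)(h-1)$. Proposition \ref{dictionary} now gives $P$.
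\end{proof}

Let $T$ be a maximal torus of $G$, and give $G/T$ its $h$-symmetric structure, defined by the Coxeter automorphism. A primitive harmonic map into $G/T$ is called \emph{cyclic} if its $A_z$ is somewhere non-nilpotent. These are the maps associated with the affine Toda equations \cite{BPW}.

\begin{corollary}
Let $\Psi$ be an extended solution over $M$ into $G$.
\begin{enumerate}
\item[(i)] $\rho(\Psi)\le1/2$ if and only if, for some algebraic $P$ on $M$, the map $\Psi(\la^2)P(\la)$ is a $2$-symmetric extended solution, and so gives a harmonic map from $M$ to an inner symmetric space of $G$.
\item[(ii)] $\rho(\Psi)=1/h$ if and only if, for some algebraic $P$ on $M$, the map $\Psi(\la^h)P(\la)$ is the $h$-symmetric extended solution of a cyclic primitive map $M\to G/T$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is the case $l=1$, $k=2$ of Theorem \ref{main}. The `if' part of (ii) follows from \eqref{necessary}. Conversely, $h$ is even unless $G$ has type $A$, so the theorem gives an $h$-symmetric $\Phi$ over $M$. As $\rho(\Phi)=1$, at some point $\varphi_h$ has a non-nilpotent eigenvector with eigenvalue $\omega_h$. By \cite[\S\S8--9]{Ko1}, an inner automorphism with such an eigenvector is conjugate to the Coxeter automorphism.
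\end{proof}

\section{Holomorphic potentials}

We use the method of \cite{DPW} to show that the results are sharp. Let $\xi(\la,z)$ be a Laurent polynomial in $\la$ with at most a simple pole at $0$, holomorphic in $z\in\C$, and with values in the complexified Lie algebra of a compact matrix group. Solve $g^{-1}dg=\xi\,dz$ with $g=I$ at $z=0$, and take the Iwasawa decomposition $g=\Psi b$. Then $\Psi$ is an extended solution on $\C$. The Taylor series of $b(\la^k)$ identifies $\LL_0$ with $K[[\la]]^n$ and $\nabla$ with $\pa+\xi(\la^k,z)$.

\begin{example}
Let $e$ be a sum of simple root vectors and $y$ a lowest root vector. For an integer $0\le a<h$, take
\[
\xi=\la^{-1}e+\la^{h-a-1}y .
\]
Conjugation by $\la^{(1-a/h)H_e/2}$ turns $\xi$ into $\la^{-a/h}(e+y)$, and $e+y$ is regular semisimple \cite{Ko1}. So $\rho(\Psi)=a/h$, while $A_z$ is conjugate to $-e$. Hence the bound in Theorem \ref{main}(iii) is attained whenever $ak\le h$. In particular it is attained for every $G$ and $k$, and it is attained at slope $1/k$ whenever $k$ divides $h$. For $\U(n)$, with $h=n$, the same potentials attain the bound in Theorem \ref{unitary}. If $n\ge3$ they have $A_z^2\ne0$, so they admit no flag satisfying \eqref{flag}.
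\end{example}

Finally, the statement obtained from Theorem \ref{main}(i) by omitting the covering is false for every odd $k\ge3$. Here $\Sp(2k)\subseteq\U(4k)$ is the compact symplectic group of rank $2k$.

\begin{theorem}\label{counter}
Let $k\ge3$ be odd and $G=\Sp(2k)/\{\pm I\}$. There is an extended solution $\Psi:\C\to\Omega G$ with $\rho(\Psi)=1/k$ such that $\Psi(\la^k)P(\la)$ is not an extended solution for any algebraic $P:\C\to\Omega G$.
\end{theorem}

\begin{proof}
Let $J(x,y)=\sum x_iy_{k+1-i}$ on $\C^k$. Give $\C^k\oplus\C^k$ the symplectic form $J(x,y')-J(y,x')$, and let $\langle\ ,\ \rangle$ be the orthogonal sum of two copies of this form on $\C^{4k}$. In terms of matrix units, put
\[
C=\sum_{i=1}^{k-1}E_{i,i+1}+\la^{-1}E_{k1},\qquad
\xi=\begin{pmatrix}0&C\\ zC&0\end{pmatrix}\oplus\,2\begin{pmatrix}0&C^2\\ zI&0\end{pmatrix}.
\]
The matrix $C$ is self-adjoint for $J$, and $C$ and $C^2$ have simple poles. So $\xi$ defines an extended solution $\tilde\Psi$ into $\Sp(2k)$. Let $\Psi$ be its projection to $G$. We work with the lattices of $\tilde\Psi(\la^k)$ in $K((\la))^{4k}$, and put $D=\la\nabla$.

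For $0\le j<k$, let $\mu_j=\omega_k^j\la^{-1}$ and $w_j=(1,\mu_j,\dots,\mu_j^{k-1})$. Then $C(\la^k)w_j=\mu_jw_j$, the $w_j$ are mutually orthogonal for $J$, and $J(w_j,w_j)=k\mu_j^{k-1}$. Let $\MM_j$ be the $K[[\la]]$-span of $(w_j,0)$ and $(0,w_j)$ in the first summand. Let $\MM_{k+j}$ be that of $(w_j,0)$ and $(0,\la w_j)$ in the second. These $2k$ modules are $D$-invariant, and they span mutually orthogonal planes with direct sum $\EE$. On $\MM_j/\la\MM_j$ and $\MM_{k+j}/\la\MM_{k+j}$, the operator $D$ acts $K$-linearly with characteristic polynomials
\begin{equation}\label{polys}
x^2-\omega_k^{2j}z\qquad\text{and}\qquad x^2-4\omega_k^{2j}z .
\end{equation}
Rescaling the basis of each plane by an element of $\C((\la^{1/2}))$ gives a symplectic basis in which $\nabla=\pa+\la^{-1}X$, with $X$ non-zero and semisimple. Lemma \ref{slope}, applied in the adjoint representation, gives $\rho(\Psi)=1/k$.

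We claim that every $D$-invariant lattice has the form $\LL=\bigoplus_i\la^{n_i}\MM_i$. The polynomials \eqref{polys} are irreducible over $K$, because $z$ is not a square, and distinct, because $k$ is odd. So the $N_i=\MM_i/\la\MM_i$ are pairwise non-isomorphic simple modules over the ring generated by $K[[\la]]$ and $D$. Let $\pi$ be the projection onto the $i$th plane, and $\pi'=I-\pi$. Then
\[
\pi\LL/(\LL\cap\image\pi)\cong\pi'\LL/(\LL\cap\image\pi').
\]
All composition factors on the left are isomorphic to $N_i$, and none on the right is. So both sides vanish, and $\LL$ is the sum of its intersections with the planes. After multiplication by a power of $\la$, the $i$th intersection lies in $\MM_i$ and has non-zero image in $N_i$. It then equals $\MM_i$, by simplicity and Nakayama's lemma. This proves the claim.

On $\la^{n_i}\MM_i$ the symplectic form has valuation $1-k+2n_i$ if $i<k$, and $2-k+2n_i$ if $i\ge k$. These have opposite parities. Hence there is no integer $c$ for which $\la^{-c}\langle\ ,\ \rangle$ is a perfect $K[[\la]]$-valued pairing on a $D$-invariant lattice.

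Suppose now that $P$ exists. Lift it to a family $\tilde P$ of paths in $\Sp(2k)$ starting at $I$. They end at $(-1)^cI$ for a constant $c\in\{0,1\}$, so $Q=\la^{c/2}\tilde P$ is a smooth map $\C\to\Omega\U(4k)$. Its entries extend holomorphically to $\la\in\C\setminus\{0\}$, and their squares are $\la^c$ times fixed polynomials in the entries of $P$. So $Q$ is algebraic. Moreover $\tilde\Psi(\la^k)Q$ is an extended solution, and $\langle Qx,Qy\rangle=\la^c\langle x,y\rangle$. The lattice of $Q$ is thus $D$-invariant, and $\la^{-c}\langle\ ,\ \rangle$ is a perfect pairing on it. This is a contradiction.
\end{proof}

\begin{remark}
For $l=1$, Theorems \ref{main} and \ref{counter} show that the criterion $\rho(\Psi)\le1/k$ holds without a covering, for all $G$ and $M$, exactly when $k$ is even. We have not listed all the groups for which a covering can be needed when $k$ is odd. Nor have we decided when it can be omitted if $l\ge2$ and $\rho(\Psi)=1/k$.
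\end{remark}

\end{document}
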